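\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Stuck walks at the critical parameters and with attraction of arbitrary range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine where the stuck walk of Erschler, T\'oth and Werner localizes when its parameter takes one of the critical values
$$\alpha_L=\frac{1}{1+2\cos(2\pi/(L+2))},\qquad L\geqslant 2,$$
a question left open by these authors and by Kious. Almost surely, exactly $L+2$ sites are visited infinitely often, and the occupation frequencies have no deterministic limit. The localization is a case of a result on walks that are repelled by the two adjacent edges and attracted by the further ones with arbitrary weights $a_k\geqslant 0$. Such a walk localizes if and only if $\sum_k(2k+1)a_k>1$, and then on an explicit number of sites. The main estimate is a Gaussian tail bound for the walk confined to an interval.
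\end{abstract}

\textit{keywords:} self-interacting random walk, stuck walk, localization, critical parameter, fluid limit.

MSC 60K35, 60G42, 60J10

\section{Introduction}
We study the long time behaviour of the nearest neighbour walk on $\mathbb{Z}$ given by $X_0=0$ and
\begin{equation}\label{law}
\Prob(X_{n+1}=X_n\pm1\mid\F_n)=\frac{1}{1+e^{\mp2\beta\Delta_n(X_n)}},
\end{equation}
\begin{equation}\label{stream}
\Delta_n(j)=\ell_n(j)-\ell_n(j+1)+\sum_{k\geqslant1}a_k\big(\ell_n(j+1+k)-\ell_n(j-k)\big).
\end{equation}
Here $\beta>0$, $a_k\geqslant0$, $\F_n=\sigma(X_0,\dots,X_n)$, and $\ell_n(e)$ is the number of crossings of the edge $e:=\{e-1,e\}$ up to time $n$. The number $\Delta_n(j)$ is called the \textit{stream} at the site $j$. We write $R'$ for the set of sites visited infinitely often.

Our motivation is the \textit{stuck walk} of A.~Erschler, B.~T\'oth and W.~Werner \cite{ETW,ETW2}, which is the case
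\begin{equation}\label{stuck}
a_1=\alpha,\qquad a_k=0\ \text{ for }k\geqslant2.
\end{equation}
The two adjacent edges push the walker away and the next two pull it back. Repulsion wins on short intervals, but attraction may win on long ones. The length at which this happens jumps at the \textit{critical values}
$$\alpha_L=\frac{1}{1+2\cos(2\pi/(L+2))},\qquad L\geqslant2,$$
which decrease to $1/3$. We set $\alpha_1=\infty$. The following is known.

\begin{theorem}\label{known}(Theorem 1 in \cite{ETW}; Theorems 1.4 and 1.5 in \cite{Kious}) Assume (\ref{stuck}) and let $L\geqslant1$.
\begin{enumerate}
\item If $\alpha<\alpha_L$, then almost surely $|R'|\geqslant L+2$ or $R'=\emptyset$.
\item If $\alpha_{L+1}<\alpha<\alpha_L$, then $|R'|=L+2$ with positive probability, and on this event the frequencies of the edges of $R'$ converge to a deterministic vector. Almost surely $|R'|\in\{L+2,L+3\}$, and $|R'|=3$ if $L=1$.
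\end{enumerate}
\end{theorem}

The critical values are listed as an open problem in the concluding remarks of \cite{ETW} and again by D.~Kious in \cite[Section 1]{Kious}. For $\alpha=\alpha_L$, the authors of \cite{ETW} expect that the walk is never stuck on $L+1$ sites. They note that their method proves neither this nor that $L+2$ sites occur with positive probability. Our first main result gives the almost sure answer and shows that the limiting behaviour differs from that in Theorem \ref{known}.

\begin{theorem}\label{critical}
Assume (\ref{stuck}) with $\alpha=\alpha_L$, $L\geqslant2$. Then almost surely $R'=\{x,\dots,x+L+1\}$ for some random $x$. Set
$$s_j=\sin\frac{j\pi}{L+2},\qquad b(j)=\frac{s_js_{j+1}}{s_1s_2},\qquad \Psi=\alpha\big(\ell_\infty(x+L+2)-\ell_\infty(x)\big).$$
There is a deterministic $C$ such that almost surely, for $1\leqslant j\leqslant L+1$,
$$\ell_n(x+j)=b(j)\,\ell_n(x+1)+b(j-1)\,\ell_n(x+L+1)+O(\sqrt{\log n}),$$
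$$C^{-1}e^{2\beta\Psi}\leqslant\liminf_{n\to\infty}\frac{\ell_n(x+L+1)}{\ell_n(x+1)}\leqslant\limsup_{n\to\infty}\frac{\ell_n(x+L+1)}{\ell_n(x+1)}\leqslant Ce^{2\beta\Psi}.$$
The law of $\Psi$ has unbounded support. In particular, the frequencies of the edges of $R'$ have no deterministic limit.
\end{theorem}

Thus the finitely many crossings of the two edges just outside $R'$ influence the frequencies forever.

The difficulty at $\alpha=\alpha_L$ is that $L+1$ consecutive sites form a neutral trap. The streams at its ends have no drift, so the walk stays there for a time exponential in their size. Moreover each exit on one side raises the barrier on the other side. To see that one side wins, we need both exit rates up to constant factors, and this requires exponential moments of every order for the streams inside the trap. The estimate of \cite{ETW} (Proposition 2 there) only gives a tail $ne^{-\varepsilon x}$ at time $n$.

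Let $Y$ be the \textit{confined walk} on an interval: it follows (\ref{law}) at the interior sites and steps inwards from the two end points. The concluding remarks of \cite{ETW} also ask whether its centred local times are tight and have a stationary distribution. We prove that they are, with Gaussian tails.

\begin{theorem}\label{confined}
Assume (\ref{stuck}) with $0\leqslant\alpha<\alpha_L$, and let $Y$ be confined to $\{0,\dots,L+1\}$. There are a probability vector $\bar\pi$ on the edges and $\theta>0$ such that $\Lambda_n=\ell_n-n\bar\pi$ satisfies
$$\sup_n\E\exp(\theta\Vert\Lambda_n\Vert^2)<\infty.$$
Hence $\Lambda_n=O(\sqrt{\log n})$ almost surely, and the Markov chain $(Y_n,\Lambda_n)$ has an invariant probability measure.
\end{theorem}

Interactions of longer range are a third direction proposed in \cite{ETW}. The first assertion of Theorem \ref{critical} is a case of the following more general result. The integer $K$ is defined in Section \ref{reform} by a finite linear recursion.

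\begin{theorem}\label{general}
Let $(a_k)_{k\geqslant1}$ be any non-negative sequence.
\begin{enumerate}
\item If $\sum_k(2k+1)a_k\leqslant1$, the walk almost surely visits infinitely many sites.
\item If $\sum_k(2k+1)a_k>1$, the number of visited sites has an exponential tail, and $|R'|=K+1$ almost surely.
\end{enumerate}
\end{theorem}

For (\ref{stuck}) with non-critical $\alpha$, this also discards the value $L+3$ in Theorem \ref{known}. That case is short (Section \ref{regularproof}) and is not our object here.

The strategy has points in common with C.-E.~Gauthier's proof \cite{Gauthier} that the self-attracting diffusion on the sphere converges. He projects the occupation measure on a trigonometric mode and shows, with an exponential martingale, that this projection escapes to infinity. Once it is large, he compares the motion with a deterministic flow that has an attractor. Our projection is the weighted sum of streams (\ref{window}), whose weights are trigonometric under (\ref{stuck}). An exponential supermartingale controls the noise, and the comparison is with a fluid limit, used as in queueing theory \cite{Dai}. Upstream jumps, the confined walk, its coupling with $X$ and the trigonometric profiles come from \cite{ETW}. Related trigonometric identities are used in \cite{Kious}.

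\subsection{Reformulation of the problem}\label{reform}
The pair $(X_n,\ell_n)$ is a Markov chain, and we allow any initial \textit{state} with finitely supported $\ell_0$. The dynamics commutes with translations and reflections. The positive constants $c,C$ may change from line to line and never depend on the initial state. For a finitely supported function $w$ on the edges, let $\Vert w\Vert=\sum_e|w(e)|$, and let $\D w$ be the right side of (\ref{stream}) with $w$ in place of $\ell_n$.

The \textit{intensity} of the step made at time $n$ is $u_n=\big((X_{n+1}-X_n)\Delta_n(X_n)\big)^-$. It is non-zero only for a step against the stream. By (\ref{law}),
\begin{equation}\label{tail}
\Prob(u_n\geqslant x\mid\F_n)\leqslant e^{-2\beta x}\qquad\text{and}\qquad\E(e^{2\beta u_n}\mid\F_n)\leqslant2 .
\end{equation}
In particular $2^{-n}\exp(2\beta\sum_{k<n}u_k)$ is a supermartingale.

\begin{lemma}\label{last}
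Steps between sites larger than $j$ do not decrease $\Delta(j)$. If $X_n>j$ and $k<n$ is the time of the last visit to $j$, then $\Delta_n(j)\geqslant-1-u_k$. The reflected statements also hold.
\end{lemma}
\begin{proof}
Such steps cross edges $e\geqslant j+2$, whose coefficients in $\Delta(j)$ are non-negative. The step at time $k$ goes to the right, so $\Delta_k(j)\geqslant-u_k$, and it lowers $\Delta(j)$ by $1$.
\end{proof}

Call $w$ \textit{$m$-balanced} if it is carried by the edges $1,\dots,m$ and $\D w(j)=0$ for $1\leqslant j<m$. We construct below symmetric $m$-balanced vectors $\pi_m$ with $\pi_m(1)=\pi_m(m)=1$ and $\pi_m\geqslant1$ on $\{1,\dots,m\}$, starting from $\pi_1=\mathbf{1}_{\{1\}}$. Set
$$g_m=-\D\pi_m(0)=\D\pi_m(m),\qquad\rho_{m,r}=\sum_{j=1}^ma_{j+r-1}\pi_m(j)\geqslant0,$$
so that $g_1=1$. Comparing coefficients gives $\sum_jv(j)\D w(j)=-\sum_ew(e)\D v(e-1)$. With $v=\pi_m$ this becomes
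\begin{equation}\label{window}
\sum_{j=1}^m\pi_m(j)\D w(j)=g_m\big(w(1)-w(m+1)\big)+\sum_{r\geqslant1}\rho_{m,r}\big(w(m+1+r)-w(1-r)\big).
\end{equation}
We use the translates of (\ref{window}) without further comment.

\begin{lemma}\label{profile}
Let $m\geqslant2$. Suppose that $\pi_1,\dots,\pi_{m-1}$ have been constructed and that $g_1,\dots,g_{m-2}>0$. Then every $w$ carried by the edges $1,\dots,m$ satisfies
\begin{equation}\label{inverse}
\Vert w\Vert\leqslant C\Big(|w(1)|+|w(m)|+\max_{1\leqslant j<m}|\D w(j)|\Big).
\end{equation}
There is a unique $m$-balanced $\pi_m$ with $\pi_m(1)=\pi_m(m)=1$. It is symmetric and at least $1$ on $\{1,\dots,m\}$. If $g_{m-1}=0$, then $g_m=-\rho_{m-1,1}<0$.
\end{lemma}
\begin{proof}
For $1\leqslant i<m$, (\ref{window}) on the sites $i,\dots,m-1$ reads
$$\sum_{j=i}^{m-1}\pi_{m-i}(j-i+1)\D w(j)=g_{m-i}\big(w(i)-w(m)\big)-\sum_{r\geqslant1}\rho_{m-i,r}w(i-r).$$
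Solving successively for $w(2),\dots,w(m-1)$ gives (\ref{inverse}). The left sides form a triangular system with unit diagonal, so $w$ is $m$-balanced if and only if all right sides vanish. If $w(1)=w(m)=1$, the right side for $i=1$ vanishes, and the others determine $w(i)\geqslant1$ recursively. Symmetry follows from uniqueness.

If $g_{m-1}=0$, then $\pi_{m-1}$ and $\pi_{m-1}(\cdot-1)$ are both $m$-balanced, so $\pi_m$ is their sum and $g_m=-\rho_{m-1,1}$. Finally $g_{m-1}=0$ forces $a_k>0$ for some $k\leqslant m-2$, so $\rho_{m-1,1}>0$.
\end{proof}

We run this construction up to
$$K=\inf\{m:\ g_m<0\}\in\{2,3,\dots,\infty\}.$$
By Lemma \ref{profile}, $g_m>0$ for all $m\leqslant K-2$. If $K<\infty$, we call $(a_k)$ \textit{critical} when $g_{K-1}=0$ (so that $K\geqslant3$) and \textit{regular} otherwise. The next lemma is proved in the appendix.

\begin{lemma}\label{threshold}
We have $K<\infty$ if and only if $\sum_k(2k+1)a_k>1$. Under (\ref{stuck}), $g_1,\dots,g_L>0$ if $0\leqslant\alpha<\alpha_L$. If $\alpha=\alpha_L$, the sequence is critical, $K=L+1$, and $\pi_L$ is the vector $b$ of Theorem \ref{critical}.
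\end{lemma}

When $g_m>0$, a walk that stays on $m$ edges builds outward streams at the end points:

\begin{lemma}\label{outward}
Suppose $g_1,\dots,g_m>0$. Let $w\geqslant0$ be carried by the edges $1,\dots,m$, with $\D w(j)\geqslant-\eta$ for $1\leqslant j<m$, where $\eta\geqslant0$. Then $\D w(0)\leqslant-c\Vert w\Vert+C\eta$.
\end{lemma}
\begin{proof}
By (\ref{window}) on the sites $0,\dots,m-1$,
$$B:=-\D w(0)+\eta\sum_{j=2}^m\pi_m(j)=g_mw(m)+\sum_{j=1}^{m-1}\pi_m(j+1)\big(\D w(j)+\eta\big).$$
All terms on the right are non-negative. Hence $w(m)$ and the $|\D w(j)|$, $0\leqslant j<m$, are at most $C(B+\eta)$. Then (\ref{inverse}) on the edges $0,\dots,m$ gives $\Vert w\Vert\leqslant C(B+\eta)$, which is the claim.
\end{proof}

Section \ref{guide} states the two main lemmas and derives the theorems from them. These lemmas are proved in Section \ref{proofs}.

\section{Guideline of the proofs of Theorems \ref{critical}, \ref{confined} and \ref{general}}\label{guide}
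The probability that $X$ follows a given path inside an interval equals the corresponding probability for $Y$, multiplied by the probabilities (\ref{law}) of the inward steps that the path makes from the end points. Consequently, upper bounds on expectations of non-negative functionals of $Y$ apply to $X$ until it leaves the interval. Likewise, almost sure properties of $Y$ hold for $X$ on the event that it never leaves. For $Y$, steps from the end points are given intensity $0$.

Let $2\leqslant J\leqslant K$ be an integer and confine $Y$ to $\{0,\dots,J\}$. If $g_{J-1}>0$, set $\psi=0$. If $g_{J-1}=0$, set
\begin{equation}\label{psi}
\psi=\sum_{j=1}^{J-1}\pi_{J-1}(j)\Delta_n(j)=\sum_{r\geqslant1}\rho_{J-1,r}\big(\ell_n(J+r)-\ell_n(1-r)\big).
\end{equation}
This does not depend on $n$, and after a reflection we may assume $\psi\leqslant0$. In both cases define
$$\xi_n=\max_{1\leqslant j<J}\big|\Delta_n(j)-\psi\mathbf{1}_{\{j=J-1\}}\big|.$$

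\begin{lemma}\label{stable}
There are $M_0,\theta,C$, independent of the initial state and of $\psi\leqslant0$, such that $\sigma=\inf\{n\geqslant0:\xi_n\leqslant M_0\}$ satisfies
$$\E\sigma\leqslant C\xi_0\qquad\text{and}\qquad\E\sum_{n<\sigma}e^{\,n+\theta\xi_n^2}\leqslant e^{C\xi_0^2}.$$
\end{lemma}

Decomposing according to the last time $k\leqslant n$ with $\xi_k\leqslant M_0$, if there is one, gives $\E e^{\theta\xi_n^2}\leqslant e^{C\xi_0^2}+C\sum_{i\geqslant0}e^{-i}$. With the Borel--Cantelli Lemma we get
\begin{equation}\label{gauss}
\sup_n\E e^{\theta\xi_n^2}<\infty\qquad\text{and}\qquad\xi_n=O(\sqrt{\log n})\ \text{ a.s.}
\end{equation}

For $K<\infty$, let $I=\{1,\dots,K\}$ and let $T$ be the hitting time of $K+1$. A \textit{$D$-state} is a state with $X=0$ and $\Delta(j)\leqslant D$ for all $j\in I$.

\begin{lemma}\label{cross} Assume $K<\infty$.
\begin{enumerate}
\item For each $D\geqslant1$ there is $p(D)>0$ such that $\Prob(T=\infty)\geqslant p(D)$ from every $D$-state.
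\item Almost surely, one of the sites $0$ and $K+1$ is visited only finitely often.
\end{enumerate}
\end{lemma}

Lemma \ref{cross} bounds $R'$ from above. The lower bound is the following.

\begin{lemma}\label{small}
For $1\leqslant m<K$, we have $\Prob(R'=\{0,\dots,m\})=0$.
\end{lemma}
\begin{proof}
On this event the walk stays in $\{0,\dots,m\}$ from some time $n_0$ on.

Suppose first $g_m>0$. By (\ref{tail}), $\max_{k\leqslant n}u_k=O(\log n)$ almost surely. At large times $n$ with $X_n=m$, Lemma \ref{last} shows that $w=\ell_n-\ell_{n_0}$ satisfies $\D w(j)\geqslant-\eta$ for $0\leqslant j<m$, with $\eta=O(\log n)$. Lemma \ref{outward} gives $n-n_0=O(\log n)$, a contradiction.

Suppose now $g_m=0$. By Lemma \ref{stable} with $J=m$, the streams at $1,\dots,m-1$ are bounded by $M_0$ at infinitely many times. By (\ref{window}), the $\pi_m$-weighted sums of the streams over $\{0,\dots,m-1\}$ and over $\{1,\dots,m\}$ are constant after $n_0$. So the streams at $0$ and $m$ are also bounded along these times. At each of them the walk leaves the interval within $m+1$ steps with a conditional probability bounded below. By the conditional Borel--Cantelli Lemma, it leaves.
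\end{proof}

\textbf{Proof of Theorem \ref{general}.}
If the range is finite, then $R'$ is a finite interval with at least two sites. So the first assertion follows from Lemmas \ref{threshold} and \ref{small}. Let $K<\infty$. When the walk first hits a site $x\geqslant0$, all streams to the right of $x$ are non-positive. By Lemma \ref{cross}, it never reaches $x+K+1$ with conditional probability at least $p(1)$. Hence $\sup_nX_n$ has an exponential tail, and so has $-\inf_nX_n$. Finally $|R'|\leqslant K+1$ by the translates of Lemma \ref{cross}, and $|R'|\geqslant K+1$ by Lemma \ref{small}. \rule{0.5em}{0.5em}
\medskip

\textbf{Proof of Theorem \ref{confined}.}
Take $J=L+1$, so that $g_{J-1}>0$, and $\bar\pi=\pi_J/\Vert\pi_J\Vert$. Then $\D\Lambda_n=\Delta_n$ at the interior sites. By (\ref{window}) with $m=J-1$, we have $|\Lambda_n(1)-\Lambda_n(J)|\leqslant C\xi_n$. So (\ref{inverse}) gives $\Vert\Lambda_n-\Lambda_n(1)\pi_J\Vert\leqslant C\xi_n$. The entries of $\Lambda_n$ sum to $0$, hence $\Vert\Lambda_n\Vert\leqslant C\xi_n$, and (\ref{gauss}) yields both bounds. The chain $(Y_n,\Lambda_n)$ is Feller on $\{0,\dots,J\}\times\mathbb{R}^J$ and its laws are tight. The Krylov--Bogolyubov Theorem provides an invariant measure. \rule{0.5em}{0.5em}
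\medskip

\textbf{Proof of Theorem \ref{critical}.}
The first assertion follows from Theorem \ref{general} and Lemma \ref{threshold}. The rest of the argument applies to any critical sequence. Let $b=\pi_{K-1}$, $b'=b(\cdot-1)$ and $\kappa=\rho_{K-1,1}>0$. It suffices to prove the two displays for $Y$ confined to $\{0,\dots,K\}$, started from an arbitrary state, with the number $\psi$ of (\ref{psi}) in place of $\Psi$. Indeed $\psi=\alpha(\ell(K+1)-\ell(0))$ under (\ref{stuck}). By reflection we assume $\psi\leqslant0$.

Both $b$ and $b'$ are $K$-balanced. Put $w=\ell_n-\ell_0$ and apply (\ref{inverse}) to $w-w(1)b-w(K)b'$. Together with (\ref{gauss}) this gives, on the edges $1,\dots,K$,
\begin{equation}\label{expansion}
\ell_n=\ell_n(1)\,b+\ell_n(K)\,b'+O(\sqrt{\log n}).
\end{equation}

From time $\sigma$ on, cut the path into \textit{cycles}: make $K$ steps, then wait until $\xi\leqslant M_0$. By Lemma \ref{stable}, the lengths of the cycles have uniformly bounded conditional second moments. A step from $K-1$ to $K$ has probability at most $e^{2\beta\Delta(K-1)}\leqslant e^{2\beta\psi+2\beta\xi}$. So the conditional mean number of such steps in a cycle is at most $Ce^{2\beta\psi}$, again by Lemma \ref{stable}. It is at least $ce^{2\beta\psi}$, as one sees by letting the walk run straight to $K$ at the beginning of the cycle (after one forced step if it starts there). Similarly the conditional mean number of steps from $1$ to $0$ is at least $c$. By the strong law for martingales, almost surely
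$$\liminf\frac{\ell_n(1)}n\geqslant c,\qquad ce^{2\beta\psi}\leqslant\liminf\frac{\ell_n(K)}n\leqslant\limsup\frac{\ell_n(K)}n\leqslant Ce^{2\beta\psi}.$$
This proves the second display.

By (\ref{expansion}), $\Delta_n(0)=\kappa\ell_n(K)+O(\sqrt{\log n})$ and $\Delta_n(K)=-\kappa\ell_n(1)+O(\sqrt{\log n})$. Both streams point inwards and grow linearly. So the product, over all visits of $Y$ to the end points, of the probabilities (\ref{law}) of an inward step is almost surely positive. Its expectation is the probability that $X$ never leaves $\{0,\dots,K\}$, which is therefore positive from every state with $X_0$ in this interval. Letting $X$ begin with $2m$ crossings of the edge $0$, we obtain $\Prob(\Psi=-2m\kappa)>0$ for every $m$. \rule{0.5em}{0.5em}

\section{Proofs of Lemma \ref{stable} and Lemma \ref{cross}}\label{proofs}
\subsection{Proof of Lemma \ref{stable}.}
The first two steps prove the following deterministic statement.
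\begin{quote}
$(*)$ There are an integer $N$ and $\delta>0$ such that, for all large integers $x$, every path of $Nx$ steps in $\{0,\dots,J\}$ with $\xi_0\leqslant x$ and $\sum_{n<Nx}u_n\leqslant\delta x^2$ satisfies $\xi_{Nx}\leqslant x/2$.
\end{quote}

\textit{Step I: the fluid limit.} Suppose that $(*)$ fails for a given $N$. Then there are paths with $x\to\infty$, $\xi_0\leqslant x$, $\sum u_n=o(x^2)$ and $\xi_{Nx}>x/2$. Along a subsequence, uniformly for $t\in[0,N]$ and $1\leqslant j<J$,
$$\frac{\ell_{\lfloor tx\rfloor}-\ell_0}{x}\to w(t),\qquad\frac{\Delta_{\lfloor tx\rfloor}(j)-\psi\mathbf{1}_{\{j=J-1\}}}{x}\to h_j(t),$$
and $\psi/x\to\bar\psi\in[-\infty,0]$. The function $w$ is Lipschitz and non-decreasing, $\Vert w(t)\Vert=t$, and $h(t)=h(0)+\D w(t)$. Moreover $\max_j|h_j(0)|\leqslant1$ and $h(N)\neq0$.

If $\bar\psi=-\infty$, replace it by a finite number smaller than $-\sup_t|h_{J-1}(t)|$. Set $H_j=h_j+\bar\psi\mathbf{1}_{\{j=J-1\}}$. When $g_{J-1}=0$, (\ref{psi}) gives
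\begin{equation}\label{conserved}
\sum_j\pi_{J-1}(j)h_j=0,\qquad\sum_j\pi_{J-1}(j)H_j=\bar\psi.
\end{equation}

If $H_j>0$ on a compact time interval, then $\Delta(j)\geqslant\varepsilon x$ on the corresponding part of the path, for some $\varepsilon>0$. Every second crossing of the edge $j$ there has intensity at least $\varepsilon x$, so there are only $o(x)$ crossings. The same holds for the edge $j+1$ if $H_j<0$. Therefore, for almost every $t$, the velocity $v=\dot w(t)\geqslant0$ satisfies $\Vert v\Vert=1$, $\dot H=\D v$ and
\begin{equation}\label{comp}
H_j>0\Rightarrow v(j)=0,\qquad H_j<0\Rightarrow v(j+1)=0,\qquad H_j=0\Rightarrow\dot H_j=0.
\end{equation}
The last implication holds almost everywhere for any Lipschitz function.

\textit{Step II: a Lyapunov function.} For a large constant $Q$, set
$$V^+=\sum_{j=1}^{J-1}Q^jH_j^+,\qquad V^-=\sum_{j=1}^{J-1}Q^{J-j}H_j^-,\qquad V=V^++V^-.$$
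Fix a time at which (\ref{comp}) holds and $h\neq0$. A \textit{block} is a maximal interval $B=\{p,\dots,q\}$ of edges on which $v>0$. By (\ref{comp}), $H_i=\D v(i)=0$ for $p\leqslant i<q$.

We claim that $g_1,\dots,g_{|B|}>0$ for every block. The block $\{1,\dots,J\}$ would give $H=0$, hence $\bar\psi=0$ and $h=0$. This proves the claim if $g_{J-1}>0$. If $g_{J-1}=0$, two more blocks must be excluded. The block $\{1,\dots,J-1\}$ gives $h_j=0$ for $j\leqslant J-2$, hence $h=0$ by (\ref{conserved}). The block $\{2,\dots,J\}$ gives $H_j=0$ for $j\geqslant2$ and $H_1\geqslant0$. Since $H_1=\bar\psi\leqslant0$ by (\ref{conserved}), again $h=0$.

Let $B$ be a block with $p\geqslant2$. Write $v=v^<+v^B+v^>$ for the parts of $v$ to the left of $B$, on $B$, and to its right. As $v^<$ is carried by edges $e\leqslant p-2$, we have $\D v^<(i)\leqslant0$ for $i\geqslant p-1$. Thus $\D v^B(i)\geqslant-C\Vert v^>\Vert$ for $p\leqslant i<q$, and Lemma \ref{outward} gives
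$$\dot H_{p-1}\leqslant-c\Vert v^B\Vert+C\Vert v^>\Vert.$$
Since $v(p)>0$, we have $H_{p-1}\geqslant0$, so this also bounds the derivative of $H_{p-1}^+$.

Now let $j$ be a site which is not of the form $p-1$. If $H_j\leqslant0$, the derivative of $H_j^+$ is $0$. If $H_j>0$, then $v(j)=v(j+1)=0$, so $\dot H_j\leqslant C\sum_{e\geqslant j+2}v(e)$. Summing these bounds, for $Q$ large,
$$\dot V^+\leqslant\sum_{B:\,p\geqslant2}\Vert v^B\Vert\Big(-cQ^{p-1}+C\sum_{1\leqslant j\leqslant p-2}Q^j\Big)\leqslant-\sum_{B:\,p\geqslant2}\Vert v^B\Vert.$$
By reflection, $\dot V^-\leqslant-\sum_{B:\,q<J}\Vert v^B\Vert$. Every block appears in one of the two sums. Hence $\dot V\leqslant-1$ almost everywhere on $\{h\neq0\}$, while $\dot V=0$ almost everywhere on $\{h=0\}$.

At $h=0$ we have $V=Q|\bar\psi|$, and this is a lower bound for $V$. This is clear if $\bar\psi=0$. Otherwise, for $Q\geqslant\max\pi_{J-1}$, (\ref{conserved}) gives $V^-\geqslant Q\sum_j\pi_{J-1}(j)H_j^-\geqslant Q|\bar\psi|$. Also $V(0)\leqslant Q|\bar\psi|+C_0$, where $C_0$ does not depend on $N$ or $\bar\psi$. So if $N>C_0$, then $h$ vanishes at some time before $N$. From then on $V$ is constant, and therefore $h$ stays at $0$. This contradicts $h(N)\neq0$ and proves $(*)$.

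\textit{Step III: iteration.} From a state with $\xi>M_0$, let $x=\lceil\xi\rceil$ and run the walk for a stretch of $Nx$ steps. A step changes $\xi$ by a bounded amount, so $\lceil\xi\rceil\leqslant C_1x$ during the stretch. Let $x'$ be the value of $\lceil\xi\rceil$ at its end. By $(*)$ and the supermartingale following (\ref{tail}), for $M_0$ large,
$$\Prob(x'>x/2+1)\leqslant2^{Nx}e^{-2\beta\delta x^2}\leqslant e^{-\beta\delta x^2}.$$
Set $\gamma=\beta\delta/C_1^2$ and $\theta=\gamma/(2C_1^2)$. For $M_0$ large we obtain $\E x'\leqslant2x/3$ and
$$\E\Big(\sum_{n<Nx}e^{n+\theta\xi_n^2}+e^{Nx+\gamma x'^2}\Big)\leqslant e^{Nx}\Big(Nx\,e^{\gamma x^2/2}+e^{\gamma(x/2+1)^2}+1\Big)\leqslant e^{\gamma x^2}.$$
Iterate these two inequalities until a stretch ends with $\xi\leqslant M_0$. If $\xi_0>M_0$, this bounds the two expectations of the lemma by $3N\lceil\xi_0\rceil$ and $e^{\gamma\lceil\xi_0\rceil^2}$. If $\xi_0\leqslant M_0$, both vanish. \rule{0.5em}{0.5em}

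\subsection{Proof of Lemma \ref{cross} in the regular case.}\label{regularproof}
We begin with a reduction that serves in both cases. Let $\mathcal{B}$ be the event that $0$ and $K+1$ are both visited infinitely often, and let $f(D)$ be the infimum of $\Prob(\mathcal{B}^c)$ over all $D$-states. The first assertion of the lemma gives $f(D)>0$. We will show that, for some $q\in(0,1]$ and all large $D$,
\begin{equation}\label{descent}
f(D)\geqslant\big(1-CD^2e^{-\beta D}\big)\min\big(q,f(D/2)\big).
\end{equation}
Iterating (\ref{descent}) gives $\inf_Df(D)>0$. Every state with $X=0$ is a $D$-state for some $D$. So $\Prob(\mathcal{B}\mid\F_n)$ is bounded away from $1$ at all visits to $0$, and L\'evy's zero--one law gives $\Prob(\mathcal{B})=0$, which is the second assertion.

Start from a $D$-state with $D\geqslant1$, and number by $t=1,2,\dots$ the steps made from sites of $I$. Let $G(t_0)$ be the event that none of the first $t_0$ of them goes to the right. On this event they are made from the site $1$, with $\Delta(1)\leqslant D+2t_0$ by Lemma \ref{last}. Hence, in both cases,
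\begin{equation}\label{force}
\Prob(G(t_0))\geqslant\big(1+e^{2\beta(D+2t_0)}\big)^{-t_0}.
\end{equation}

Now assume that $(a_k)$ is regular. Let $v_t$ be the intensity of step $t$ if it goes to the right, and $0$ otherwise. On $\{T<\infty\}$, let $\tau$ be the number of steps from $I$ before $T$, and let $W=\max_{t\leqslant\tau}v_t$. We claim that
\begin{equation}\label{length}
\tau\leqslant C_2(D+W).
\end{equation}
Put $w=\ell_T-\ell_0$ and $B=1+D+W$. By Lemma \ref{last}, $\D w\geqslant-B$ on $I$. Moreover $w(1)\geqslant1$, $w(K+1)=1$, and $w$ vanishes beyond $K+1$. So (\ref{window}) reads
$$\sum_{j\in I}\pi_K(j)\big(\D w(j)+B\big)+|g_K|\big(w(1)-1\big)+\sum_{r\geqslant1}\rho_{K,r}w(1-r)=B\Vert\pi_K\Vert,$$
and all terms on the left are non-negative. Let $w'$ be the restriction of $w$ to the edges $1,\dots,K+1$. On $I$ we have $0\leqslant\D w'-\D w\leqslant\sum_r\rho_{K,r}w(1-r)$. Therefore $w'(1)\leqslant CB$ and $|\D w'|\leqslant CB$ on $I$. As $g_1,\dots,g_{K-1}>0$, we may apply (\ref{inverse}) with $m=K+1$. It gives $\tau\leqslant\Vert w'\Vert\leqslant CB$, which is (\ref{length}).

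Let $t_0\geqslant C_2D$. On $G(t_0)\cap\{T<\infty\}$, (\ref{length}) shows that $v_t\geqslant t/C_2-D$ for some $t>t_0$. By (\ref{tail}),
$$\Prob(T<\infty\mid G(t_0))\leqslant\sum_{t>t_0}e^{-2\beta(t/C_2-D)}\leqslant\frac12$$
for $t_0$ large, depending on $D$. With (\ref{force}), this proves the first assertion. In the same way,
$$\Prob(T<\infty,\ W>D/2-1)\leqslant\sum_{t\geqslant1}e^{-2\beta\max(D/2-1,\ t/C_2-D)}\leqslant CDe^{-\beta D}.$$
Outside this event, either $T=\infty$, or by Lemma \ref{last} the state at time $T$ is the reflection of a $D/2$-state. This proves (\ref{descent}) with $q=1$. \rule{0.5em}{0.5em}

\subsection{Proof of Lemma \ref{cross} in the critical case.}
The bound (\ref{length}) is no longer available. Let $b=\pi_{K-1}$, $\rho_r=\rho_{K-1,r}$ and $\kappa=\rho_1>0$. By (\ref{window}),
\begin{eqnarray*}
y&:=&\sum_{j=1}^{K-1}b(j)\Delta(j)\ =\ \sum_{r\geqslant1}\rho_r\big(\ell(K+r)-\ell(1-r)\big),\\
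z&:=&-\sum_{j=2}^{K}b(j-1)\Delta(j)\ =\ \sum_{r\geqslant1}\rho_r\big(\ell(2-r)-\ell(K+1+r)\big).
\end{eqnarray*}
These are the barriers against leaving $I$ on the left and on the right. The reflection of $I$ exchanges them. They are constant during a \textit{passage}, that is, during a maximal time interval spent in $I$. Before $T$, $y$ does not increase and $z$ does not decrease, and each crossing of the edge $1$ raises $z$ by $\kappa$.

We apply Lemma \ref{stable} to the interval $I$, with $J=K-1$; note that $g_{K-2}>0$. Thus $\xi=\max_{2\leqslant j\leqslant K-1}|\Delta(j)|$, and
\begin{equation}\label{ends}
|\Delta(1)-y|\leqslant C\xi,\qquad|\Delta(K)+z|\leqslant C\xi.
\end{equation}
A state is \textit{calm} if $X\in I$ and $\xi\leqslant M_0$. Let $\zeta$ be the exit time from $I$. Let $C_3$ bound the change of $\xi$ caused by $K$ steps from sites of $I$. We will repeatedly use that, by (\ref{tail}), the probability of a step of intensity at least $x$ before a stopping time $S$ is at most $e^{-2\beta x}\,\E S$.

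\textit{Step I: one passage.} Let $M\geqslant M_0$, $X_0\in I$ and $\xi_0\leqslant M$. We show that, with constants depending on $M$,
\begin{equation}\label{E12}
\E\zeta\leqslant Ce^{2\beta y^+},\qquad\Prob(X_\zeta=K+1)\leqslant Ce^{2\beta(y^+-z)},
\end{equation}
\begin{equation}\label{E3}
\Prob\big(X_\zeta=0,\ \xi_\zeta\leqslant\max(\xi_0,M_0)+C_3\big)\geqslant c\qquad\text{if }z\geqslant y^+.
\end{equation}
Cut the passage into cycles: make $K$ steps, then wait for a calm state; the last cycle is interrupted at $\zeta$. All estimates on a cycle are conditional on its past. By Lemma \ref{stable}, the sum of $e^{\theta\xi_n^2}$ over a cycle has bounded mean. In particular its length has bounded mean. By (\ref{ends}), the cycle ends with an exit at $K+1$ with probability at most $Ce^{-2\beta z}$, and with an exit at $0$ with probability at most $Ce^{-2\beta y}$.

A straight run to $0$ at the beginning of the cycle has probability at least $ce^{-2\beta y^+}$, provided that the cycle does not start at $K$ or that $z\geqslant0$. From $K$, the first step either leaves $I$ or leads to $K-1$. So in all cases the cycle contains an exit with probability at least $ce^{-2\beta y^+}$. The mean number of cycles is therefore at most $Ce^{2\beta y^+}$, which gives (\ref{E12}).

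If $z\geqslant y^+$, the total exit probability in a cycle is at most $Ce^{-2\beta y^+}$. So in every cycle the straight run carries a fixed fraction of it. Summing over the cycles gives (\ref{E3}).

\textit{Step II: a large lead is kept.} Set $\phi=z-y$ and $\lambda=z+y^-=\max(z,\phi)$. We show that for every $A\geqslant2$ there is $M_1(A)\geqslant1$ such that
\begin{equation}\label{escape}
X_0=1,\quad\phi\geqslant M_1(A),\quad\max_{2\leqslant j\leqslant K}\Delta_0(j)\leqslant A\lambda\qquad\Longrightarrow\qquad\Prob(T=\infty)\geqslant\frac12.
\end{equation}
Constants may depend on $A$ in this step. Number the passages before $T$ by $r=0,1,\dots$, and index by $r$ the values of $y,z,\phi,\lambda$ in passage $r$. Each passage starts at the site $1$. The sequence $\lambda_r$ is non-decreasing, $\lambda_r\geqslant\phi_r\geqslant M_1+\kappa r$, and $y_r^+\leqslant\lambda_r$. Call passage $r$ \textit{bad} if it ends at $K+1$, or if one of its steps, including the exit, has intensity larger than $A\lambda_r-1$.

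Suppose that no earlier passage is bad. By Lemma \ref{last}, at the beginning of passage $r$ the streams at $2,\dots,K$ are at most $A\lambda_r$. Their weighted sum is $-z_r\geqslant-\lambda_r$, so $\xi\leqslant C\lambda_r$. Let $S$ be the time needed to reach a calm state or to leave $I$. By Lemma \ref{stable}, $\E S\leqslant C\lambda_r$. By (\ref{E12}), the passage has mean length at most $C\lambda_r+Ce^{2\beta\lambda_r}$. As $A\geqslant2$, a step of intensity larger than $A\lambda_r-1$ occurs with probability at most $Ce^{-\beta\lambda_r}$.

Suppose that the passage ends at $K+1$, and let $W$ be the largest intensity of its steps. All sites of $I$ have been visited. So just before the exit, all streams in $I$ are at least $-1-W$, by Lemma \ref{last}. Hence $z_r$ and $y_r^-$ are at most $C(1+W)$, that is, $W\geqslant c\lambda_r-1$. We distinguish two cases.
\begin{itemize}
\item If $y_r\leqslant0$, the passage has mean length at most $C\lambda_r$. So a step of intensity at least $c\lambda_r-1$ occurs with probability at most $C\lambda_re^{-c\lambda_r}$.
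\item If $y_r>0$, the same bound holds for such a step before $S$, and hence for an exit at $K+1$ before a calm state is reached. From a calm state, an exit at $K+1$ has probability at most $Ce^{-2\beta\phi_r}$, by (\ref{E12}).
\end{itemize}
Altogether, passage $r$ is the first bad one with probability at most $Ce^{-c(M_1+\kappa r)}$. The sum over $r$ is at most $1/2$ for $M_1$ large, which proves (\ref{escape}).

\textit{Step III: the first assertion.} In a $D$-state, $y\leqslant CD$ and $z\geqslant-CD$. On $G(t_0)$, either the walk enters $I$ at most $t_0$ times, and then $T=\infty$, or at the next entrance $\phi\geqslant\kappa t_0-CD$ and the streams at $2,\dots,K$ are still at most $D$. Choose $t_0$ with $\kappa t_0-CD\geqslant\max(M_1(2),D)$. Then (\ref{escape}) gives $\Prob(T=\infty)\geqslant\Prob(G(t_0))/2$, and (\ref{force}) concludes.

\textit{Step IV: calm states.} We show that there is $q\in(0,1/2]$ such that $\Prob(\mathcal{B}^c)\geqslant q$ from every calm state with $\max(y,z)\geqslant0$. By reflection assume $z\geqslant y^+$. This inequality persists until $T$. Let $Z$ be the increase of $z$ since time $0$, so that $\lambda\geqslant\phi\geqslant Z$.

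Call a passage \textit{good} if it ends as in (\ref{E3}), with $\xi_0$ replaced by the value of $\xi$ at its beginning. Between the end of a good passage and the next entrance into $I$, each stream at $2,\dots,K$ can only decrease. As $b\geqslant1$, it decreases by at most the increase of $z$ in that period. A good passage together with the following excursion raises $z$ by at least $2\kappa$. By induction, at the entrance that follows $k$ consecutive good passages,
$$Z\geqslant2\kappa k,\qquad\xi\leqslant M_0+C_4Z,\qquad\text{where }C_4=1+C_3/(2\kappa).$$
Moreover $\Delta(K)\leqslant C\xi$ by (\ref{ends}), since $z\geqslant0$. Hence there is a constant $A\geqslant2$, independent of $k\geqslant1$, such that the streams at $2,\dots,K$ are at most $A\lambda$ at this entrance.

As long as $Z<M_1(A)$, the next passage is good with probability at least $c$, by (\ref{E3}) with $M=M_0+C_4M_1(A)$. At most $1+M_1(A)/(2\kappa)$ good passages are needed to reach $Z\geqslant M_1(A)$, and then (\ref{escape}) applies. If the walk fails to return to $I$ after one of them, $\mathcal{B}$ does not occur. This proves the claim.

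\textit{Step V: proof of (\ref{descent}).} Start from a $D$-state with $D\geqslant\max(M_1(2),2)$. Stop the walk as soon as one of the following happens, giving priority to (a):
\begin{enumerate}
\item[(a)] it makes a step from $I$ of intensity larger than $D/2-1$;
\item[(b)] it enters $I$ with $\phi\geqslant D$;
\item[(c)] it is in a calm state with $\max(y,z)\geqslant0$;
\item[(d)] it reaches $K+1$.
\end{enumerate}
Initially $\phi\geqslant-CD$, so at most $CD$ passages begin before the stop. At the beginning of each, the streams at $2,\dots,K$ are at most $D$ by Lemma \ref{last}, and $z=y+\phi\leqslant CD$. Hence $\xi\leqslant CD$, and a calm state or an exit is reached in mean time at most $CD$. A calm state that does not stop the walk has $y<0$, so by (\ref{E12}) the rest of the passage has bounded mean length. The mean number of steps from $I$ before the stop is therefore at most $CD^2$, and (a) has probability at most $CD^2e^{-\beta D}$.

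If the walk is never stopped, it almost surely visits $I$ finitely often, and $\mathcal{B}$ does not occur. In case (b), (\ref{escape}) applies with $A=2$. In case (c), Step IV applies. In case (d), the state is the reflection of a $D/2$-state, by Lemma \ref{last}. The strong Markov property gives (\ref{descent}), which completes the proof. \rule{0.5em}{0.5em}

\section{Conclusion}
We started from the stuck walk at the values $\alpha_L$, where an interval of $L+1$ sites is a neutral trap. The walk always leaves such an interval, the competition between its two exits has a winner, and the walk ends on $L+2$ sites. The same analysis gives the number of sites for every non-negative sequence $(a_k)$.

Two points remain open. We have not shown that the invariant measure of Theorem \ref{confined} is unique. Theorem \ref{critical} determines the frequencies only up to a constant factor. For irrational $\alpha_L$ the streams do not live on a discrete set, and a law of large numbers would need an ergodic theorem that we do not have. We expect the following.

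\begin{conjecture}
Assume (\ref{stuck}) with $\alpha=\alpha_L$. Then $\ell_n/n$ converges almost surely.
\end{conjecture}

By Theorem \ref{critical}, the limit would be random, even after translation.

\appendix
\section{Computation of $K$}
\begin{proof}[Proof of Lemma \ref{threshold}]
Let $\mathcal{E}(v,w)=\sum_j(v(j)-v(j+1))\D w(j)$. With $d(j)=w(j)-w(j+1)$ we have
$$\D w(j)=d(j)-\sum_{k\geqslant1}a_k\sum_{|i-j|\leqslant k}d(i),$$
so $\mathcal{E}$ is a symmetric form. If $v$ is carried by the edges $1,\dots,m$, then
\begin{equation}\label{orth}
\mathcal{E}(v,\pi_m)=g_m\big(v(1)+v(m)\big).
\end{equation}

Suppose $\sum_k(2k+1)a_k\leqslant1$. For $w\neq0$ and $r\neq0$, the Cauchy--Schwarz inequality $\sum_jd(j)d(j+r)<\sum_jd(j)^2$ is strict. Hence $\mathcal{E}(w,w)>0$. By (\ref{orth}), every $g_m$ is positive and $K=\infty$.

Conversely, suppose $K=\infty$, so that all $g_m$ are positive. Centre $\pi_1,\pi_3,\pi_5,\dots$ at the edge $0$. They span the even vectors of finite support, and by (\ref{orth}) they are orthogonal with positive energy. So the vector $w(e)=(M-|e|)^+$ satisfies
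$$0<\mathcal{E}(w,w)=2M-\sum_{k\geqslant1}a_k\sum_jd(j)\big(w(j-k)-w(j+k+1)\big).$$
Every term of the double sum is non-negative, because $w$ is even and non-increasing in $|e|$. For fixed $k$, the sum over $j$ is $2M(2k+1)+O(1)$ as $M\to\infty$. Dividing by $2M$ shows that all partial sums of $\sum_k(2k+1)a_k$ are at most $1$.

Now assume (\ref{stuck}). If $\alpha\leqslant1/3$, then $K=\infty$. Otherwise define $\omega\in(0,2\pi/3)$ by $1+2\cos\omega=1/\alpha$, and put $s_j=\sin(j\omega/2)$. For $m\omega<2\pi$, the sequence
$$\tilde\pi(j)=\frac{s_js_{m+1-j}}{s_1s_m},\qquad j\in\mathbb{Z},$$
is a constant plus a sinusoid of frequency $\omega$. It therefore solves
$$-\alpha\tilde\pi(j-1)+\tilde\pi(j)-\tilde\pi(j+1)+\alpha\tilde\pi(j+2)=0.$$
It vanishes at $0$ and $m+1$, and it equals $1$ at $1$ and $m$. So its restriction to $\{1,\dots,m\}$ is $\pi_m$, as long as $m\leqslant K$. The recursion at $j=0$ gives
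$$g_m=-\alpha\tilde\pi(-1)=\alpha\,\frac{s_{m+2}}{s_m}.$$
If $\alpha<\alpha_L$, then $(L+2)\omega<2\pi$ and $g_1,\dots,g_L>0$. If $\alpha=\alpha_L$, then $(L+2)\omega=2\pi$. Hence $g_m>0$ for $m<L$, $g_L=0$ and $K=L+1$. In that case $s_{L+1-j}=s_{j+1}$, so $\pi_L=b$.
\end{proof}

\end{document}
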